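\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\II{\mathbb I}
\newcommand\JJ{\mathbb J}
\newcommand\LL{\mathbb L}
\newcommand\VV{\mathbb V}
\newcommand\gl{\mathfrak{gl}}
\newcommand\fb{\mathfrak b}
\newcommand\bL{\mathbf L}
\newcommand\bF{\mathbf F}
\newcommand\bM{\mathbf M}
\newcommand\bN{\mathbf N}
\newcommand\bS{\mathbf S}
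\newcommand\bT{\mathbf T}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\cU{\mathcal U}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\soc{soc}
\DeclareMathOperator\rad{rad}

\title{A Short Proof of the Pieri Rule at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bM=\bL(\lambda)\otimes\bF$, where $\bL(\lambda)$ is a simple integrable
highest weight $\gl(\infty)$-module and $\bF$ is a symmetric power, an exterior
power or a Fock module. Penkov and Zadunaisky determined the simple
constituents of $\bM$ and the linkage between them. We give a short proof of
their theorem, under the same hypotheses, based on the classical Pieri rule
and one computation with a lowering operator. The proof yields all submodules
of $\bM$: they correspond to the open sets of an explicit topology on the set
of Pieri weights. The results on indecomposability and on the socle and radical
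filtrations become elementary statements about this topology.
\end{abstract}

\maketitle

\section{Introduction}

Tensoring a simple finite-dimensional $\gl(n)$-module with a symmetric or
exterior power of the defining module gives a direct sum of pairwise
non-isomorphic simple modules, and the Pieri rule lists them. Over
$\gl(\infty)$ such a list is no longer a full answer. Already the product
$\VV_*\otimes\VV$ of the two defining modules is a nonsplit extension, so one
must also say how the constituents are attached to each other.

For tensor powers of $\VV$ and $\VV_*$, the socle filtrations were computed by
Penkov and Styrkas \cite{PS}. Serganova \cite{Ser} found all submodules of the
product of a Fock module and its dual, using the Deligne category. The general
Pieri rule for $\bM=\bL(\lambda)\otimes\bF$ is due to Penkov and Zadunaisky
\cite{PZ}, who also report earlier unpublished work of Chirvasitu on products
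of tensor modules with symmetric powers. Their main theorem, Theorem A below,
describes the constituents of $\bM$ and their linkage. The purpose of this
paper is to prove it more simply.

We keep the framework of \cite{PZ}. The module $\bM$ is a union of
finite-dimensional tensor products $M_X$, indexed by finite sets $X$, and one
asks which Pieri summands of $M_Y$ are generated by a given summand of $M_X$.
From \cite{PZ} we also take the plan of showing that a submodule is determined
by its constituents. There the transition maps are analyzed in three cases and
their duals, along specially constructed exhaustions, and an approximation
argument for sequences of weights is then needed to pass to the limit.

Here all the required nonvanishing comes from one statement,
Lemma~\ref{lem:lower}: a certain lowering operator acts on $\bF$ by a product
of factors which are visibly nonzero. One induction then gives a closed
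formula for the submodule that a summand of $M_X$ generates in \emph{any}
sufficiently large $M_Y$. Since the formula is uniform in $Y$, no special
exhaustion is needed, and passing to the limit amounts to choosing a
subsequence. The outcome is the whole lattice of submodules (Theorem E), from
which we read off Theorem A and the other main statements of \cite{PZ}. One of
the latter needs a correction, see Remark~\ref{rem:compare}. No result of
\cite{PZ} is used in the proofs.

The tools are classical. Lowering operators go back to Nagel and Moshinsky
\cite{NM}, see also \cite{Mol}, and they are written as combinations of Coxeter
monomials by Doty, Giaquinto and Martin \cite{DGM}. We use a variant in which
the deleted index may be an interior one. Detecting a highest weight vector of
a tensor product by its leading term is an idea found in \cite{PRV}.

Section 2 fixes notation. Section 3 contains the statements and two examples.
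The transition maps are computed in Section 4, and the theorems are proved in
Section 5.

\section{Notation and Background}

\subsection{The Lie algebra and its modules}
Let $\II$ be a countably infinite linearly ordered set; $[a,b]$ denotes an
interval in $\II$. The complex Lie algebra $\gl(\infty)$ has the matrix units
$E_{ab}$, $a,b\in\II$, as a basis. The $E_{aa}$ span the Cartan subalgebra
$\mathfrak h$, and the $E_{ab}$ with $a\le b$ span the Borel subalgebra $\fb$.
We write weights as $\mu=\sum_i\mu_i\eps_i$, put $\eps_A=\sum_{i\in A}\eps_i$,
and write $\mu\succeq\mu'$ if $\mu-\mu'$ is a finite, possibly empty, sum of
roots $\eps_a-\eps_b$ with $a<b$. For $X\subset\II$ the $E_{ab}$ with
$a,b\in X$ span a subalgebra $\gl(X)$. A vector is \emph{$X$-singular} if it is
killed by all $E_{ab}$ with $a<b$ in $X$.

If $\mu$ is integral and non-increasing, $\bL(\mu)$ is the simple module with
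$\fb$-highest weight $\mu$ and highest weight vector $v_\mu$. These modules are
integrable and pairwise non-isomorphic. We fix one of them, $\bL(\lambda)$, and
put $\bM=\bL(\lambda)\otimes\bF$, where $\bF$ is one of the following.
\begin{itemize}
\item A \emph{power} $S^d\VV$ or $\bigwedge^d\VV$, $d\ge1$, of the defining
module $\VV$. In this case we set $A=\emptyset$.
\item A \emph{Fock module} $\bigwedge^A\VV$, where $A$ and $\II\setminus A$ are
infinite. This is the module of semi-infinite wedges with weights $\eps_{A'}$,
where $\#(A\setminus A')=\#(A'\setminus A)<\infty$. In this case we set $d=0$.
\end{itemize}
We call $S^d\VV$ the \emph{symmetric case} and the other two the
\emph{exterior case}. Each weight space of $\bF$ is spanned by one monomial or
wedge, denoted $e_\gamma$.

\subsection{Compatible orders}\label{ss:orders}
The nonempty level sets of $i\mapsto\lambda_i$ are called \emph{classes}. They
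are intervals of $\II$ and form an ordered set $\JJ$ isomorphic to an interval
of $\ZZ$. Two indices lie in the same \emph{segment} if the interval between
them is finite. Throughout the paper we assume:
\begin{enumerate}[(H1)]
\item Each class $j$ is isomorphic to an interval of $\ZZ$. The set $A\cap j$
has a last element and $j\setminus A$ has a first element, whenever they are
nonempty.
\item The set $A$ meets each segment in an initial subset of that segment.
\end{enumerate}
These are the hypotheses of \cite{PZ}: the order is $(\lambda,\bF)$-compatible
and $A$ is $\JJ_\infty$-initial, where $\JJ_\infty$ is the set of segments. By
(H1) every segment is a union of classes. We number the segments increasingly
by consecutive integers and let $g(j)$ be the number of the segment containing
the class $j$.

\subsection{Constituents and linkage}
For a simple module $\bL$, the multiplicity $[\bN:\bL]$ is the supremum, over
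all finite filtrations of $\bN$, of the number of layers isomorphic to $\bL$.
If it is nonzero, $\bL$ is a \emph{constituent} of $\bN$. A \emph{composition
series} of $\bN$ is a chain of submodules indexed by an interval of $\ZZ$, with
union $\bN$, intersection $0$ and simple layers, in which each $\bL$ occurs
$[\bN:\bL]$ times. If all multiplicities are at most $1$, then $\bN$ is
\emph{multiplicity free}. In that case a constituent $\bL'$ is \emph{linked} to
a constituent $\bL$ if every submodule having $\bL$ as a constituent also has
$\bL'$ as a constituent.

\section{Main statements}

\subsection{Pieri weights}
A weight $\gamma$ of $\bF$ satisfies the \emph{Pieri inequalities} on
$X\subset\II$ if for all $i<i'$ in $X$
\[
\lambda_i\ge\lambda_{i'}+\gamma_{i'}\quad\text{(symmetric case)},\qquad
\lambda_i+\gamma_i\ge\lambda_{i'}+\gamma_{i'}\quad\text{(exterior case)}.
\]
In both cases $\lambda+\gamma$ is then non-increasing on $X$. Let
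$\cP=\operatorname{Pieri}(\lambda,\bF)$ be the set of weights of $\bF$ that
satisfy these inequalities on $\II$.

We call a weight $\gamma$ of $\bF$ \emph{packed} if it satisfies the Pieri
inequalities on each class. This means that on each class $\gamma$ vanishes
off the first element (symmetric case) or is non-increasing (exterior case).
A packed weight is determined by its \emph{charges}
\[
c_j(\gamma)=\sum_{i\in j}(\gamma-\eps_A)_i,\qquad j\in\JJ,
\]
and raising $c_j$ by one adds to $\gamma$ a single $\eps_a$ with $a\in j$. Let
$D_j$ be the set of integers $c$ with
\[
0\le c\le\lambda_{j^-}-\lambda_j\quad\text{(symmetric case)},\qquad
-\#(A\cap j)\le c\le\#(j\setminus A)\quad\text{(exterior case)}.
\]
Here $\lambda_j$ is the value of $\lambda$ on $j$ and $j^-$ is the class
preceding $j$; if there is none, the first upper bound is omitted. By (H1),
(H2) and the definitions, the charges identify $\cP$ with
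\begin{equation}\label{eq:box}
\Big\{c\in\prod_{j\in\JJ}D_j\ \Big|\ c\text{ has finite support and }
\sum_jc_j=d\Big\}.
\end{equation}
Each $D_j$ is an interval containing $0$ and at least one of $\pm1$. In the
exterior case all packed weights lie in $\cP$. In the symmetric case they are
described by \eqref{eq:box} with all upper bounds omitted.

The poset $(\cP,\preceq)$ has finite intervals. Indeed, the partial sums
$\sum_{k\le j}c_k(\gamma)$ determine $\gamma$ and are monotone in $\gamma$, and
for two given weights they agree for all but finitely many $j$.

The \emph{level} of $\gamma\in\cP$ is $\ell(\gamma)=\sum_jg(j)c_j(\gamma)$, and
we set $\LL_\infty=\ell(\cP)$. In the notation of \cite{PZ},
$h_\infty(\nu,\gamma)=\ell(\gamma)-\ell(\nu)$. The \emph{linkage filtration}
consists of the submodules $\bM_{\le n}$ generated by the vectors
$v_\lambda\otimes e_\gamma$ with $\gamma\in\cP$ and $\ell(\gamma)\le n$.

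\subsection{A topology on the Pieri weights}
Following \cite{PZ}, we write $\nu\gg\gamma$ if $\nu-\gamma$ is a possibly
empty sum of roots $\eps_a-\eps_b$ with $a<b$ in different segments. We need a
family of weaker relations. The letter $K$ always denotes a finite nonempty
interval of $\JJ$, and $\delta_j$ is the unit vector at the class $j$.

\begin{defn}
A pair of classes $j<j'$ is \emph{long} if $g(j)<g(j')$. It is
\emph{$K$-admissible} if it is long or has a member outside $K$. For packed
weights we write $\nu\gg_K\gamma$ if
$c(\nu)-c(\gamma)=\sum(\delta_j-\delta_{j'})$, summed over a finite list of
$K$-admissible pairs $(j,j')$. A shortest such list is called \emph{reduced}.
\end{defn}

\begin{lem}\label{lem:moves}
Let $\gamma$ and $\nu$ be packed.
\begin{enumerate}
\item If $\nu\gg_K\gamma$, the pairs of a reduced list can be applied to
$\gamma$ in any order, all intermediate weights being packed. A pair $(j,j')$
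adds a root $\eps_a-\eps_b$ with $a\in j$ and $b\in j'$. Every charge and every
coordinate changes monotonically on the way from $\gamma$ to $\nu$.
\item If $\nu\gg\gamma$ then $\nu\gg_K\gamma$. The converse holds if $K$
contains all classes on which $\nu$ and $\gamma$ differ.
\end{enumerate}
\end{lem}

\begin{proof}
Admissible pairs $(j,j')$ and $(j',j'')$ can be replaced by the admissible pair
$(j,j'')$. So in a reduced list no class is both a left and a right member.
Hence all intermediate charges lie between those of $\gamma$ and $\nu$, which
gives (i). The first claim of (ii) is clear. For the second, all pairs of a
reduced list lie in $K$ by (i), so they are long.
\end{proof}

The relations $\gg_K$ are reflexive and transitive, imply $\succeq$, and become
stronger as $K$ grows. Therefore the sets
\[
\cU_K(\gamma)=\{\nu\in\cP\mid\nu\gg_K\gamma\},\qquad\gamma\in\cP,
\]
form a basis of a topology on $\cP$, and for fixed $\gamma$ they form a basis
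of neighborhoods of $\gamma$. Every subset closed upwards for $\preceq$ is
open. By Lemma~\ref{lem:moves}(ii),
\begin{equation}\label{eq:special}
\nu\text{ lies in every neighborhood of }\gamma\iff\nu\gg\gamma.
\end{equation}

\subsection{The statements}
Statements A--D are due to Penkov and Zadunaisky and carry the same letters as
in \cite{PZ}.

\begin{thmA}
The constituents of $\bM$ are the modules $\bL(\lambda+\gamma)$ with
$\gamma\in\cP$. Each has multiplicity one, and $\bM$ has a composition series.
The constituent $\bL(\lambda+\nu)$ is linked to $\bL(\lambda+\gamma)$ exactly
when $\nu\gg\gamma$.
\end{thmA}

\begin{corA}
The module $\bM$ has length $\#\cP$. For a power this is finite exactly when
$\JJ$ is finite. For a Fock module it is finite exactly when $\lambda$ is
constant outside a finite set, that is, when $\bL(\lambda)$ is a simple tensor
module up to a one-dimensional factor.
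\end{corA}

\begin{thmB}
If $\bF$ has a $\fb$-highest weight, then $\bM$ is semisimple when
$\#\LL_\infty=1$ and indecomposable otherwise. If $\bF$ has no $\fb$-highest
weight, then $\soc\bM=0$ and $\bM$ is uniform: any two nonzero submodules have
nonzero intersection.
\end{thmB}

\begin{thmC}
\leavevmode
\begin{enumerate}
\item The socle filtration of $\bM$ is exhaustive exactly when $\bF$ has a
$\fb$-highest weight, and it is then the linkage filtration.
\item The radical filtration of $\bM$ has zero intersection exactly when
$\LL_\infty$ has a maximum, and it is then the linkage filtration.
\item The Loewy length of $\bM$ is finite exactly when $\bF$ has a
$\fb$-highest weight and $\LL_\infty$ is finite. Then the two filtrations
coincide, that is, $\bM$ is rigid, and they have $\#\LL_\infty$ layers.
\end{enumerate}
\end{thmC}

Let $\bN_*$ denote the twist of a module $\bN$ by the automorphism
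$E_{ab}\mapsto-E_{ba}$.

\begin{thmD}
Let $\bF$ be a power. The above statements hold for $\bL(\lambda)\otimes\bF_*$,
with Pieri set $-\operatorname{Pieri}(-\lambda,\bF)$, if $\II$ carries the
opposite of a $(-\lambda,\bF)$-compatible order.
\end{thmD}

We prove Theorem A together with the following refinement.

\begin{thmE}
The map $\bS\mapsto\{\gamma\in\cP\mid[\bS:\bL(\lambda+\gamma)]\ne0\}$ is an
isomorphism from the lattice of submodules of $\bM$ onto the lattice of open
subsets of $\cP$.
\end{thmE}

\begin{rem}\label{rem:compare}
We use ``linked'' in the direction in which it is used in Theorem A of
\cite{PZ} and its proof. Our $\gg$ is given by the first formulation in
\cite[Definition 3.1]{PZ}; the numerical condition that follows it there is not
equivalent to it. In \cite{PZ}, Theorem C(iii) is stated without the condition
on $\bF$, which Example~\ref{ex:Z} shows to be necessary. The Loewy length is
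given there as $\#\LL_\infty-1$, one less than the number of layers.
\end{rem}

\subsection{Examples}

\subsubsection{A Fock module and its dual}
Let $\bF=\bigwedge^A\VV$ and $\lambda=-\eps_A$. There are two classes,
$\II\setminus A\cong\ZZ_{>0}$ followed by $A\cong\ZZ_{<0}$, and they form a
long pair. The Pieri weights have charges $(r,-r)$ with $r\ge0$, and the
nonempty open sets are $\{r\ge r_0\}$. So the nonzero submodules form one
descending chain, as in \cite[Theorem 1.1]{Ser}.

\subsubsection{A strictly decreasing weight}\label{ex:Z}
Let $\II=\ZZ$, $\lambda_i=-i$ and $\bF=\VV$. Then $\cP=\{\eps_i\mid i\in\ZZ\}$,
and a nonempty subset is open if and only if it contains $\eps_i$ for all
sufficiently negative $i$. There is one segment, so $\#\LL_\infty=1$ and no two
distinct constituents are linked. Nevertheless $\soc\bM=0$. Thus $\bM$ does not
have finite Loewy length, and linkage alone does not determine the submodules.

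\section{Transition maps}

\subsection{Windows}
A \emph{window over $K$} is a set $X=\bigcup_{j\in K}X_j$, where $X_j$ is a
finite interval of $j$ containing those of the elements
\[
\min j,\qquad\max j,\qquad\max(A\cap j),\qquad\min(j\setminus A)
\]
that exist. Every finite subset of $\II$ lies in a window. The parts of a class
$j\in K$ before and after $X_j$, when nonempty, are the \emph{left} and
\emph{right tails} of $X$. A left tail is isomorphic to $\ZZ_{<0}$ and is
contained in $A$. A right tail is isomorphic to $\ZZ_{>0}$ and is disjoint
from $A$.

Let $L_X=U(\gl(X))v_\lambda$, a simple finite-dimensional $\gl(X)$-module. Let
$F_X$ be the span of the $e_\gamma$ with $\gamma=\eps_A$ outside $X$; it is a
symmetric or exterior power of $\CC^X$. Then $\bM$ is the directed union of the
$\mathfrak h$-stable spaces $M_X=L_X\otimes F_X$. Let $\cP(X)$ be the set of
weights of $F_X$ that satisfy the Pieri inequalities on $X$. The classical
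Pieri rule \cite[(6.8), (6.9)]{FH} says that
\[
M_X=\bigoplus_{\gamma\in\cP(X)}M_X[\gamma],
\]
where the $M_X[\gamma]$ are pairwise non-isomorphic simple $\gl(X)$-modules of
highest weight $\lambda+\gamma$. In particular, every submodule of $\bM$ is the
sum of the $M_X[\gamma]$ it contains.

The weights in $\cP(X)$ are packed. For a packed weight, the Pieri inequalities
on a window over $K$ amount to
\begin{equation}\label{eq:caps}
c_j(\gamma)\in D_j\quad\text{for all }j\in K\setminus\{\min K\}.
\end{equation}
Each $\gamma\in\cP$ lies in $\cP(X)$ for all large $X$. In the symmetric case
$\cP(X)$ need not be contained in $\cP$. The goal of this section is the
following formula.

\begin{prop}\label{prop:transition}
Let $X$ be a window over $K$ and let $\gamma\in\cP(X)$. If a window
$Y\supset X$ contains at least $\#X+2d$ elements of each tail of $X$, then
\[
U(\gl(Y))\,M_X[\gamma]=\bigoplus_{\nu\in\cP(Y),\ \nu\gg_K\gamma}M_Y[\nu].
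\]
\end{prop}

\subsection{Leading terms}\label{ss:leading}
Let $\theta:\bM\to\bF$ send $w\otimes f$ to $f$ times the coefficient of
$v_\lambda$ in $w$. This map commutes with every $E_{ba}$ with $a<b$. We say
that $v\in\bM$ has \emph{type $\gamma$} if it has weight $\lambda+\gamma$ and
$\theta(v)\ne0$.

Give $L_Y$ and $F_Y$ positive definite Hermitian forms for which $E_{ab}$ is
adjoint to $E_{ba}$, and give $M_Y$ the product form. The summands $M_Y[\nu]$
are mutually orthogonal. If $\gamma$ is a weight of $F_Y$, a vector of $M_Y$ of
weight $\lambda+\gamma$ has type $\gamma$ if and only if it is not orthogonal
to $v_\lambda\otimes e_\gamma$.

The highest weight vector of $M_Y[\nu]$ has type $\nu$. Indeed,
$v_\lambda\otimes F_Y$ generates $M_Y$ under the $E_{ba}$ with $a<b$ in $Y$, so
a $Y$-singular vector orthogonal to $v_\lambda\otimes F_Y$ is zero.

\subsection{A lowering operator}
The next lemma lowers the type of a singular vector by a root, at the cost of
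at most one index.

\begin{lem}\label{lem:lower}
Let $a\le z\le b$, with $a<b$, be elements of a finite set $W\subset\II$. Put
$X=W\setminus\{z\}$ and $X'=W$; if $z$ is the first or last element of $W$, we
also allow $X'=X$. Let $\gamma$ and $\nu=\gamma+\eps_a-\eps_b$ be weights of
$\bF$, where $\gamma$ satisfies the Pieri inequalities on $X'$. If $v$ is an
$X'$-singular vector of type $\nu$, then $U(\gl(W))v$ contains an $X$-singular
vector of type $\gamma$.
\end{lem}

\begin{proof}
Identify $W$ with $\{1,\dots,n\}$. Put $x_i=E_{i,i+1}$, $y_i=E_{i+1,i}$ and
$l_k=\lambda_k+\nu_k-k$. For $a<k<b$ the Pieri inequalities give
$l_a-l_k\ge2$ if $k\le z$, and $l_k-l_b\ge2$ if $k\ge z$. Set $p_a=0$, $p_b=1$
and, for $a<k<b$,
\[
p_k=\begin{cases}
l_a-l_k&\text{if }k<z,\\
(l_z-l_b-1)/(l_a-l_b-2)&\text{if }k=z,\\
1+l_b-l_k&\text{if }k>z.
\end{cases}
\]
In these three cases we have, respectively,
\begin{equation}\label{eq:signs}
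p_k\ge2,\qquad0<p_k<1,\qquad p_k\le-1.
\end{equation}

For $\xi=(\xi_{a+1},\dots,\xi_{b-1})$ with entries in $\{0,1\}$, let $y_\xi$ be
the product of $y_a,\dots,y_{b-1}$ in which $y_{k-1}$ acts before $y_k$ exactly
when $\xi_k=1$. This is well defined because non-adjacent factors commute. Put
$\xi_a=0$, $\xi_b=1$ and
\[
u=\sum_\xi\ \prod_{a<k<b}\big(p_k\xi_k+(1-p_k)(1-\xi_k)\big)\,y_\xi .
\]
Summing over $\xi_k$ with these coefficients replaces $\xi_k$ by $p_k$ in any
expression of degree at most one in $\xi_k$. We show that $uv$ is the required
vector.

\emph{The vector $uv$ is $X$-singular.} We must check that it is killed by
$x_i$ for $i\ne z-1,z$, and by $[x_{z-1},x_z]$ if $1<z<n$. Let $i\ne z-1,z$, so
that $x_iv=0$. Unless $a\le i<b$, the element $x_i$ commutes with $u$. If
$a\le i<b$, commuting $x_i$ past $y_i$ gives
\begin{equation}\label{eq:comm}
x_iy_\xi v=(l_i-l_{i+1}+\xi_i-\xi_{i+1})\,y'_\xi v,
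\end{equation}
where $y'_\xi$ is $y_\xi$ with $y_i$ deleted. Since $y'_\xi$ does not depend on
$\xi_i,\xi_{i+1}$, summing over them produces the factor
$(l_i+p_i)-(l_{i+1}+p_{i+1})$. It vanishes, because $l_k+p_k$ equals $l_a$ for
$a\le k<z$ and $l_b+1$ for $z<k\le b$.

Now let $1<z<n$, so that $v$ is $W$-singular. If $z\in\{a,b\}$, then
$[x_{z-1},x_z]uv=0$ because its weight is not $\preceq\lambda+\nu$. If
$a<z<b$, computing twice as in \eqref{eq:comm} gives
\begin{align*}
x_{z-1}x_zy_\xi v
&=(l_z-l_{z+1}+\xi_z-\xi_{z+1})(l_{z-1}-l_z+\xi_{z-1}-1)\,y''_\xi v,\\
x_zx_{z-1}y_\xi v
&=(l_{z-1}-l_z+\xi_{z-1}-\xi_z)(l_z-l_{z+1}-\xi_{z+1})\,y''_\xi v,
\end{align*}
where $y''_\xi$ is $y_\xi$ with $y_{z-1}$ and $y_z$ deleted. It does not depend
on $\xi_{z-1},\xi_z,\xi_{z+1}$. With $\alpha=l_a-l_z-1$ and $\beta=l_z-l_b-1$,
summing the difference over these entries produces the factor
\[
(\beta+p_z)\alpha-(\alpha+1-p_z)\beta=p_z(\alpha+\beta)-\beta=0 .
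\]

\emph{The vector $uv$ has type $\gamma$.} As $\theta(uv)=u\theta(v)$, we need
$ue_\nu\ne0$. Write the wedge factors indexed by $W$ consecutively and in
increasing order. Then $y_ke_\eta=\eta_ke_{\eta-\eps_k+\eps_{k+1}}$, read as
zero if the subscript is not a weight of $\bF$. Let $\sigma=1$ in the symmetric
case and $\sigma=-1$ in the exterior case. It follows that $y_\xi e_\nu$ is
$\nu_ae_\gamma$ times one factor for each $k$ with $a<k<b$, namely
$1+\sigma\nu_k$ if $\xi_k=1$ and $\nu_k$ if $\xi_k=0$. Since
$\nu_k\in\{0,1\}$ in the exterior case, summation gives
\[
ue_\nu=\pm\,\nu_a\prod_{a<k<b}(p_k+\sigma\nu_k)\;e_\gamma .
\]
Here $\nu_a\ge1$. In the exterior case no factor vanishes, by
\eqref{eq:signs}. In the symmetric case the factors with $k\le z$ are positive,
and for $k>z$ the Pieri inequalities give
$p_k+\nu_k=(\lambda_b+\gamma_b-\lambda_k)-(b-k)<0$.
\end{proof}

We now iterate, taking the indices to be spent from the tails.

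\begin{lem}\label{lem:iterate}
Let $X\subset Y$ be windows, with $X$ over $K$, and let $\nu\in\cP(Y)$. Let
$\gamma$ be a packed weight such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\nu\gg_K\gamma$, and $\gamma=\nu$ outside $Y$;
\item $\gamma$ satisfies \eqref{eq:caps}, and $\gamma=\eps_A$ on the tails of
$X$;
\item $Y$ contains at least $\Delta=\sum_{i\in X}|\nu_i-\gamma_i|$ elements of
each tail of $X$.
\end{enumerate}
Then $M_Y[\nu]$ contains an $X$-singular vector of type $\gamma$.
\end{lem}

\begin{proof}
We use induction on $\Delta$, with $K$, $Y$ and $\nu$ fixed. Take a reduced
list leading from $\gamma$ to $\nu$. If $\Delta=0$, it adds only roots
$\eps_a-\eps_b$ with $a,b\in Y\setminus X$. The product of the corresponding
$E_{ba}$ commutes with $\gl(X)$ and with $\theta$, and sends $e_\nu$ to a
nonzero multiple of $e_\gamma$. Apply it to the highest weight vector of
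$M_Y[\nu]$.

If $\Delta>0$, choose $i\in X$ with $\nu_i\ne\gamma_i$ and a pair in the list
involving the class of $i$. Applying this pair first gives
$\gamma'=\gamma+\eps_a-\eps_b$ with $a,b\in Y$. By (b), if the class of $a$ is
in $K$, then $a$ lies in $X$ or is the first element of a right tail. Likewise,
if the class of $b$ is in $K$, then $b$ lies in $X$ or is the last element of a
left tail. Moreover, in the class of $i$ we have either $a\le i$ or $b\ge i$,
so at least one of $a,b$ lies in $X$. Choose $z$ and $X'$ as follows.
\begin{itemize}
\item If one of $a,b$ lies in a class outside $K$, call it $z$ and put $X'=X$.
Then $z$ precedes or follows all of $X$.
\item If one of $a,b$ lies in a tail, call it $z$ and put $X'=X\cup\{z\}$.
\item If $a,b\in X$, the pair is long, so $[a,b]$ is infinite and contains a
tail. Let $z$ be the element of this tail adjacent to $X$ in its class, and put
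$X'=X\cup\{z\}$. Here $z\in Y$ by (c), and $|\nu_z-\gamma_z|\le1$ since both
weights are packed.
\end{itemize}
In each case $X'\subset Y$ is a window over $K$. The sum
$\sum_{k\in X'}|\nu_k-\gamma'_k|$ equals $\Delta-1$ in the first two cases and
$\Delta-2+|\nu_z-\gamma_z|\le\Delta-1$ in the third. The tails have lost at
most one element. The weight $\gamma'$ satisfies \eqref{eq:caps} because
$\gamma$ and $\nu$ do. Hence (a)--(c) hold for $X'$ and $\gamma'$, and by
induction $M_Y[\nu]$ contains an $X'$-singular vector of type $\gamma'$. Now
apply Lemma~\ref{lem:lower} with $W=X\cup\{z\}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:transition}}
Let $s$ be the highest weight vector of $M_X[\gamma]$ and let $\nu\in\cP(Y)$.
As $M_Y$ is multiplicity free, we must show that $s$ has a nonzero component in
$M_Y[\nu]$ if and only if $\nu\gg_K\gamma$.

Suppose $\nu\gg_K\gamma$. Since $\Delta\le\#X+2d$, Lemma~\ref{lem:iterate}
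gives an $X$-singular vector $t\in M_Y[\nu]$ of type $\gamma$. The orthogonal
projection onto $M_X$ commutes with $\gl(X)$ and $\mathfrak h$, and preserves
the inner product with $v_\lambda\otimes e_\gamma$. So it sends $t$ to a nonzero
multiple of $s$. Thus $s$ is not orthogonal to $M_Y[\nu]$.

Conversely, suppose the component is nonzero. Let $\mathfrak l\subset\gl(Y)$ be
the Levi subalgebra whose positive roots are the $\eps_a-\eps_b$ with $a<b$ and
$[a,b]\subset X$. Let $\mathfrak u^-$ be the span of the negative root vectors
of $\gl(Y)$ outside $\mathfrak l$. The component of $s$ is an
$\mathfrak l$-highest weight vector of weight $\lambda+\gamma$. As an
$\mathfrak l$-module, $M_Y[\nu]$ is a quotient of
$U(\mathfrak u^-)\otimes L_{\mathfrak l}(\lambda+\nu)$, and every highest
weight in this product is $\lambda+\nu$ plus a weight of $U(\mathfrak u^-)$.
Hence $\nu-\gamma$ is a sum of roots $\eps_a-\eps_b$ with $a<b$ and
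$[a,b]\not\subset X$.

Take a shortest such sum. As in Lemma~\ref{lem:moves} there is no cancellation,
so each term has $\nu_a>\gamma_a$ and $\nu_b<\gamma_b$. Since $\nu$ and
$\gamma$ are packed, $a$ and $b$ lie in different classes. If this pair of
classes is not $K$-admissible, then $[a,b]$ is finite and meets a tail. If it
is a right tail, it contains $b$, so $\nu_b<\gamma_b=0$. If it is a left tail,
then $\bF$ is a Fock module and the tail contains $a$, so $\nu_a>\gamma_a=1$.
Both are impossible, and therefore $\nu\gg_K\gamma$. \qed

\section{Proofs of the main theorems}

\subsection{Submodules and open sets}
For a submodule $\bS\subset\bM$ put
\[
\cL(\bS)=\{\gamma\in\cP\mid\gamma\in\cP(X)\text{ and }M_X[\gamma]\subset\bS
\text{ for some window }X\}.
\]
Let $\bN_X(\gamma)$ be the submodule generated by $M_X[\gamma]$, where $X$ is a
window over $K$ and $\gamma\in\cP(X)$. Proposition~\ref{prop:transition} gives
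\begin{equation}\label{eq:L}
\cL(\bN_X(\gamma))=\{\nu\in\cP\mid\nu\gg_K\gamma\},\qquad
\cL\Big(\sum_i\bS_i\Big)=\bigcup_i\cL(\bS_i).
\end{equation}
Indeed, the inclusions $\supset$ are immediate. Conversely, let $\nu\in\cP$ and
let $M_Z[\nu]$ lie in $\bN_X(\gamma)$, respectively in $\sum_i\bS_i$. For large
$Y$ it lies in $U(\gl(Y))M_X[\gamma]$, respectively in $\sum_i(\bS_i\cap M_Y)$,
and then so does $M_Y[\nu]\subset U(\gl(Y))M_Z[\nu]$. We conclude by the
proposition, respectively because $M_Y$ is multiplicity free.

By \eqref{eq:L}, every $\cL(\bS)$ is open. Every open set arises in this way,
since it is a union of sets $\cU_K(\gamma)=\cL(\bN_X(\gamma))$. The next lemma,
the counterpart of the separation lemma of \cite{PZ}, therefore shows that
$\cL$ is an isomorphism onto the lattice of open sets.

\begin{lem}\label{lem:separation}
If $\cL(\bS)\subset\cL(\bT)$, then $\bS\subset\bT$.
\end{lem}

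\begin{proof}
Suppose that $M_X[\gamma]$ lies in $\bS$ but not in $\bT$, where $X$ is over
$K$. Take large windows $Y_1\subset Y_2\subset\cdots$ with union $\II$. By
Proposition~\ref{prop:transition} there are $\nu_m\in\cP(Y_m)$ with
$\nu_m\gg_K\gamma$ and $M_{Y_m}[\nu_m]\not\subset\bT$. We claim that, after
passing to a subsequence, there is $\eta\in\cP$ such that
\begin{equation}\label{eq:limit}
\eta\gg_K\gamma,\quad\text{and for every $K'$ we have }\nu_m\gg_{K'}\eta
\text{ for all large }m.
\end{equation}
This suffices. The first condition gives $\eta\in\cL(\bS)$, so
$M_{X'}[\eta]\subset\bT$ for a window $X'$ over some $K'$. The second condition
and Proposition~\ref{prop:transition} then give $M_{Y_m}[\nu_m]\subset\bT$ for
large $m$, a contradiction. To prove the claim, fix for each $m$ a reduced list
leading from $\gamma$ to $\nu_m$.

Let $\bF$ be a Fock module. A pair which is not long adds a root
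$\eps_a-\eps_b$ with $a<b$ in one segment, $\gamma_a=0$ and $\gamma_b=1$. Since
$\gamma=\eps_A$ outside $X$, (H2) forces $a\in X$ or $b\in X$. No index is used
twice, so each list has at most $\#X$ such pairs. Along a subsequence their
number is constant, and each of them either is independent of $m$ or takes each
value only finitely often. Let $\eta$ be obtained from $\gamma$ by applying
those that are independent of $m$. It is packed, so it lies in $\cP$. For large
$m$ each remaining pair is long or has a member outside $K'$, so
\eqref{eq:limit} holds.

Let $\bF$ be a power. View $c(\gamma)$ as $d$ particles placed on the classes
of $K$. A reduced list moves each particle at most once, to the left. Along a
subsequence, the final position of each particle either is constant or
eventually precedes any given class. Define a packed weight $\eta$ by putting
the particles of the first kind in their final positions, and the others in
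distinct classes preceding $K$ and all these positions. Then \eqref{eq:limit}
holds. For each $j$ we have $0\le c_j(\eta)\le\max(1,c_j(\nu_m))$, and
$c_j(\nu_m)\in D_j$ for large $m$. Hence $\eta\in\cP$.
\end{proof}

\subsection{Proofs of Theorems A and E}
Given two distinct points of $\cP$, some open set contains exactly one of them,
since $\preceq$ is a partial order. As $\cL$ is a lattice isomorphism, a
subquotient $\bS/\bT$ is therefore simple if and only if
$\cL(\bS)\setminus\cL(\bT)$ is a single point $\gamma$.

We show that in this case $\bS/\bT\cong\bL(\lambda+\gamma)$. Let $s$ be the
highest weight vector of some $M_X[\gamma]\subset\bS$; then $s\notin\bT$. For
large $Y$, the components of $s$ lie in summands $M_Y[\nu]\subset\bS$ with
$\nu\succeq\gamma$. If $\nu\ne\gamma$, then \eqref{eq:L} gives
$\cL(\bN_Y(\nu))\subset\cL(\bS)\setminus\{\gamma\}=\cL(\bT)$, so
$M_Y[\nu]\subset\bT$ by Lemma~\ref{lem:separation}. Modulo $\bT$, the vector
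$s$ thus equals its component in $M_Y[\gamma]$, which has weight
$\lambda+\gamma$ and so is $Y$-singular. Hence the image of $s$ is a
$\fb$-highest weight vector of $\bS/\bT$, as required.

In a chain of open sets a given point is added at most once. On the other hand,
each $\gamma\in\cL(\bS)$ is the difference of the open subsets $\cU_K(\gamma)$
and $\cU_K(\gamma)\setminus\{\gamma\}$ of $\cL(\bS)$, for large $K$. So the
constituents of $\bS$ are the $\bL(\lambda+\gamma)$ with $\gamma\in\cL(\bS)$,
each with multiplicity one. This proves Theorem E and the assertions of
Theorem A about constituents. The linkage criterion is now \eqref{eq:special}.

For the composition series we use, as in \cite{PZ}, that a countable poset with
finite intervals has a linear extension isomorphic to an interval of $\ZZ$
\cite{FM}. (Exhaust the poset by finite convex sets. At each stage, place the
new elements lying below some old element before all old ones, and the other
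new elements after them, ordering each group by a linear extension.) The
terminal subsets of such an extension of $(\cP,\preceq)$ are open, and
consecutive ones differ by one point. The corresponding submodules give a
composition series. \qed

\subsection{Proofs of the remaining statements}
By Theorem E, the submodules of $\bS/\bT$ correspond to the open subsets of the
space $\cL(\bS)\setminus\cL(\bT)$. Simple submodules correspond to its isolated
points, and maximal submodules to the complements of its closed points. We use
two further observations.
\begin{enumerate}[(O1)]
\item If $\bF$ has a $\fb$-highest weight, this is the largest element of
$\cP$, so only finitely many elements of $\cP$ lie above a given $\gamma$. By
Lemma~\ref{lem:moves}(ii), $\{\nu\in\cP\mid\nu\gg\gamma\}$ is then the smallest
neighborhood of $\gamma$.
\item Call $c\to c+\delta_j-\delta_{j'}$, where $j\ne j'$, a \emph{step} if
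both ends lie in \eqref{eq:box}. The difference $c'-c$ of two points is a sum
of vectors $\delta_j-\delta_{j'}$ without cancellation, and these can be
applied to $c$ as steps in any order. A step factors into two steps through any
third class $k$: since $\#D_k\ge2$, one of $c+\delta_k-\delta_{j'}$ and
$c+\delta_j-\delta_k$ lies in \eqref{eq:box}.
\end{enumerate}

\begin{proof}[Proof of Corollary A]
The length is $\#\cP$ by Theorem A, and for powers the criterion is clear from
\eqref{eq:box}. Let $\bF$ be a Fock module. Every $D_j$ contains $1$ or $-1$,
and both values occur. So if $\JJ$ is infinite, \eqref{eq:box} contains
infinitely many vectors $\delta_j-\delta_{j'}$. If $\JJ$ is finite, some $D_j$
is unbounded above and some $D_{j'}$ is unbounded below. The set \eqref{eq:box}
is infinite exactly when one can choose $j\ne j'$, that is, when there are at
least two infinite classes.
\end{proof}

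\begin{proof}[Proof of Theorem B]
Suppose $\bF$ has a $\fb$-highest weight. If $\#\LL_\infty=1$, then $\gg$ is
trivial on $\cP$. By (O1), $\cP$ is discrete and $\bM$ is semisimple. Otherwise
there are at least two segments, so by (O2) any two points are joined by steps
between classes in different segments. The ends of such a step are related by
$\gg$ in one direction, so by \eqref{eq:special} no partition of $\cP$ into two
open sets separates them. Thus $\cP$ is connected and $\bM$ is indecomposable.

Suppose $\bF$ has no $\fb$-highest weight. It suffices to find, for all
$\gamma,\gamma'\in\cP$ and all $K$, a point $\eta\ne\gamma$ in
$\cU_K(\gamma)\cap\cU_K(\gamma')$. If $\bF$ is a power, then $\JJ$ has no first
element, since otherwise $\II$ would be well ordered. Define $\eta$ by placing
$d$ particles in distinct classes preceding $K$ and the supports of $\gamma$
and $\gamma'$.

Let $\bF$ be a Fock module. Outside any finite set there are indices $a<b$ with
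$a\notin A$ and $b\in A$. Otherwise $A$ would differ finitely from an initial
subset $A'$ of $\II$. By (H1) every such $A'$ has a last element and its
complement has a first element. So we could adjust $A'$ one element at a time
until $\eps_{A'}$ is a weight of $\bF$, and it would be a highest weight.

Put $n=1+\sum_j|c_j(\gamma)-c_j(\gamma')|$. Choose $2n$ disjoint pairs
$a_k<b_k$ as above, on which $\gamma=\gamma'=\eps_A$, with $a_1<\dots<a_{2n}$.
Cut $\II$ after the segment of $a_n$. Then $a_1,\dots,a_n$ lie to the left of
the cut and, by (H2), $b_{n+1},\dots,b_{2n}$ lie to the right. Take the charges
$\max(c_j(\gamma),c_j(\gamma'))$ on the left and
$\min(c_j(\gamma),c_j(\gamma'))$ on the right. Their sum has absolute value
less than $n$. Within the intervals $D_j$ we can raise the left charges, and
lower the right ones, by any totals up to $n$. Do this so that the sum becomes
zero and at least one charge is raised. The resulting $\eta\in\cP$ satisfies
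$\eta\gg\gamma$, $\eta\gg\gamma'$ and $\eta\ne\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem C]
For $\gamma\in\cP$ and large $X$, the vector $v_\lambda\otimes e_\gamma$ has a
nonzero component in $M_X[\gamma]$ by \S\ref{ss:leading}. For weight reasons
all its components lie in summands $M_X[\nu]$ with $\nu\succeq\gamma$. Hence
$\cL(\bM_{\le n})=\{\ell\le n\}$ by \eqref{eq:L}.

If $\ell(\gamma)$ is not the minimum of $\LL_\infty$, then by (O2) some step
from $\gamma$ lowers the level. Factoring through intermediate segments, we
find one that lowers it by exactly $1$. So there is $\nu\gg\gamma$ of level
$\ell(\gamma)-1$. In the same way, if $\ell(\gamma)$ is not the maximum, there
is $\nu$ of level $\ell(\gamma)+1$ with $\gamma\gg\nu$. In particular
$\LL_\infty$ is an interval of $\ZZ$. Let $n\in\LL_\infty$.

If $\bF$ has a $\fb$-highest weight, then $\LL_\infty$ has a minimum, and by
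(O1) the isolated points of $\{\ell\ge n\}$ are those of level $n$. Hence
$\soc(\bM/\bM_{\le n-1})=\bM_{\le n}/\bM_{\le n-1}$. Otherwise $\soc\bM=0$ by
Theorem B. This proves (i).

By \eqref{eq:special}, the closed points of $\{\ell\le n\}$ are those of level
$n$. Hence $\rad\bM_{\le n}=\bM_{\le n-1}$. If $\LL_\infty$ has no maximum,
then $\cP$ has no closed point and $\rad\bM=\bM$. This proves (ii).

Finally, a module has a finite filtration with semisimple layers if and only if
its socle filtration is finite and exhaustive. So (iii) follows from (i) and
(ii).
\end{proof}

\begin{proof}[Proof of Theorem D]
Twisting by $E_{ab}\mapsto-E_{ba}$ preserves submodule lattices and tensor
products, negates weights, and exchanges the Borel subalgebras of opposite
orders. It carries $\bL(-\lambda)\otimes\bF$ to $\bL(\lambda)\otimes\bF_*$.
\end{proof}

\begin{thebibliography}{DGM25}

\bibitem[DGM25]{DGM}
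S.~Doty, A.~Giaquinto and S.~Martin,
\emph{Lowering operators, orthogonal decomposition of tensor space, and
quantized Schur--Weyl duality}, arXiv:2511.00169.

\bibitem[FM12]{FM}
E.~Frittaion and A.~Marcone,
\emph{Linear extensions of partial orders and reverse mathematics},
arXiv:1203.5207.

\bibitem[FH91]{FH}
W.~Fulton and J.~Harris,
\emph{Representation Theory: A First Course},
Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem[Mol02]{Mol}
A.~I.~Molev,
\emph{Gelfand--Tsetlin bases for classical Lie algebras}, arXiv:math/0211289.

\bibitem[NM65]{NM}
J.~G.~Nagel and M.~Moshinsky,
\emph{Operators that lower or raise the irreducible vector spaces of $U_{n-1}$
contained in an irreducible vector space of $U_n$},
J. Math. Phys. \textbf{6} (1965), 682--694.

\bibitem[PRV67]{PRV}
K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan,
\emph{Representations of complex semi-simple Lie groups and Lie algebras},
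Ann. of Math. (2) \textbf{85} (1967), 383--429.

\bibitem[PS07]{PS}
I.~Penkov and K.~Styrkas,
\emph{Tensor representations of classical locally finite Lie algebras},
arXiv:0709.1525.

\bibitem[PZ26]{PZ}
I.~Penkov and P.~Zadunaisky,
\emph{The Pieri rule at infinity}, arXiv:2601.14879.

\bibitem[Ser19]{Ser}
V.~Serganova,
\emph{Tensor product of the Fock representation with its dual and the Deligne
category}, arXiv:1908.11509.

\end{thebibliography}

\end{document}
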